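\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage{mathrsfs}
\usepackage{hyperref}

\title{The Donaldson geometric flow has no higher critical points on
K\"ahler surfaces of nonnegative scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{PARA}{}[section]
\newtheorem{theorem}[PARA]{Theorem}
\newtheorem{corollary}[PARA]{Corollary}
\newtheorem{lemma}[PARA]{Lemma}
\newtheorem{remark}[PARA]{Remark}

\newcommand{\p}{\partial}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\om}{{\omega}}
\newcommand{\eps}{{\varepsilon}}
\newcommand{\rhohat}{{\widehat{\rho}}}
\newcommand{\Vol}{{\mathrm{Vol}}}
\newcommand{\dvol}{{\rm dvol}}
\newcommand{\CP}{{\C\mathrm{P}}}
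\newcommand{\inner}[2]{\langle #1, #2\rangle}
\newcommand{\Abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\|#1\|}

\begin{document}
\maketitle

\begin{abstract}
We classify the critical points of Donaldson's energy on the space of symplectic
forms on a closed K\"ahler surface with nonnegative scalar curvature. Each
cohomology class contains at most one, and it is the absolute minimum. In
particular there are no higher critical points on a K3 surface or a four-torus
with a hyperK\"ahler metric. We also prove that a solution of the Donaldson
geometric flow in the K\"ahler class which stays pointwise bounded and uniformly
nondegenerate for a definite time exists forever and converges exponentially to
the K\"ahler form. An almost K\"ahler metric on the four-torus shows that higher
critical points do occur for other metrics.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

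Let $(M,g)$ be a closed connected oriented Riemannian four-manifold with volume
form $\dvol$. Given a class $a\in H^2(M;\R)$ with $a^2>0$, write $\sS_a$ for the
set of symplectic forms in this class. To $\rho\in\sS_a$ one associates a positive
function $u$, a self-dual two-form $K$ and a two-form $\Theta$ by
\begin{equation}\label{eq:uKTheta}
u:=\frac{\rho\wedge\rho}{2\,\dvol},\qquad K:=\frac{\rho^+}{u},\qquad
\Theta:=2K-\Abs{K}^2\rho .
\end{equation}
One also associates to it a metric $g^\rho$ with volume form $\dvol$, whose Hodge
operator acts on one-forms by $*^\rho\eta=u^{-1}\rho\wedge*(\rho\wedge\eta)$.
Donaldson's energy is the functional
\begin{equation}\label{eq:energy}
\sE(\rho):=\int_M\Abs{K}^2u\,\dvol
=2\Vol(M)+\int_M\frac{\Abs{\rho^-}^2}{u}\,\dvol .
\end{equation}
Its differential is $\rhohat\mapsto\int_M\Theta\wedge\rhohat$, so $\rho$ is a
critical point if and only if $d\Theta=0$. The Donaldson geometric flow is the
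equation
\begin{equation}\label{eq:flow}
\p_t\rho=d*^\rho d\Theta ,
\end{equation}
and its solutions satisfy
\begin{equation}\label{eq:dissipation}
\frac{d}{dt}\sE(\rho)=-\int_Md\Theta\wedge*^\rho d\Theta\le0 .
\end{equation}
These facts are proved in \cite[Section~3]{KROMSAL}. If $g$ is compatible with a
symplectic form $\om\in\sS_a$, then $\om$ is the unique absolute minimum of $\sE$.
All other critical points are called \emph{higher}.

Donaldson \cite{DON1} introduced the flow on hyperK\"ahler surfaces, where $\sE$ is
the norm square of a hyperK\"ahler moment map. His aim was to deform an arbitrary
symplectic form to the K\"ahler form in its class, and thereby to approach the
uniqueness problem for symplectic structures (see \cite{SAL}). In
\cite[Remark~3.7]{KROMSAL} this program is divided into three problems: to prove
longtime existence, to rule out that solutions escape to infinity, and to show that
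higher critical points cannot be local minima.

Krom \cite{KROM} proved short time existence, uniqueness and regularity, as well as
convergence for initial conditions near $\om$. On K\"ahler forms for a fixed complex
structure the equation reduces to the scalar $J$-flow, which is well understood
\cite{CHEN,WEI}. Two results were known about the third problem. On a hyperK\"ahler
surface a higher critical point cannot be \emph{strictly} stable (\cite{DON1}, see
\cite[Section~4]{KROMSAL}). On $\CP^2$ there are no higher critical points, by an
argument of Krom and Salamon that uses $b_2^-=0$ \cite[Proposition~3.8]{KROMSAL}.
For the K3 surface and the four-torus the topology of $\sS_a$ suggests that higher
critical points should exist. For certain classes on K3 there are noncontractible
loops in $\sS_a$ \cite{SEI}, and it is observed in \cite[Remark~3.7]{KROMSAL} that
these would produce critical points of index one if the flow were well behaved. On
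the four-torus $\sS_a$ has infinitely many components, by a recent theorem of Lou
and Zhang \cite{LZ}, and one might look for a minimum of $\sE$ in each of them. (The
first closed four-manifolds with disconnected $\sS_a$ were the irrational ruled
surfaces \cite{LWXZ}.)

The first main result of this paper is that these critical points do not exist.
\emph{On a K\"ahler surface with nonnegative scalar curvature, every critical point
of $\sE$ in every cohomology class is an absolute minimum. There is at most one in
each class, and in the K\"ahler class it is the K\"ahler form}
(section~\ref{sec:critical}). This covers all hyperK\"ahler surfaces, $\CP^2$, and
the del Pezzo surfaces with their metrics of positive Ricci curvature. It solves the
third problem of Donaldson's program in the cases for which the program was
designed. We also determine which classes contain a critical point.

The second main result concerns the flow on the same surfaces. \emph{For every $C$
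there is a time $T$ such that a solution in the K\"ahler class with $\Abs{\rho}\le C$
and $u\ge1/C$ on $M\times[0,T]$ exists for all time and converges exponentially to
the K\"ahler form in the $C^\infty$ topology} (section~\ref{sec:convergence}). No
derivative bounds and no smallness are assumed. Thus the first two problems are
reduced, for any given solution, to a pointwise bound. We do not prove such a bound.
By \cite{LZ} it cannot hold for all solutions on the four-torus, and the
connectedness of $\sS_a$ for $\CP^2$ and K3 is not decided here.

Both results come from a nonlinear Bochner inequality, proved in
section~\ref{sec:bochner}. The idea is to write $K$ in polar coordinates. The
equation $d\Theta=0$ then says that the Lee form of the direction of $K$ is the
$g^\rho$-gradient of $\log\Abs{K}$. The Weitzenb\"ock formula computes the divergence
of a Lee form, and it follows that a large negative power of $\Abs{K}$ is subharmonic
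for $g^\rho$. In section~\ref{sec:regularity} we localize this inequality to obtain a
regularity theorem for bounded solutions. Section~\ref{sec:example} contains an
explicit higher critical point for an almost K\"ahler metric on the four-torus, so
the hypothesis on the metric cannot be omitted. The appendix collects two standard
parabolic estimates.

{\bf Notation and Conventions.}
The norm on forms is given by $\alpha\wedge*\alpha=\Abs{\alpha}^2\dvol$, so a K\"ahler
form has $\Abs{\om}^2=2$. The Levi-Civita connection of $g$ is $\nabla$, and
$d^*=-*d*$. We abbreviate $e^{ij}:=e^i\wedge e^j$, and we often omit $\dvol$ in
integrals. With $s$ the scalar curvature and $W^+$ the self-dual Weyl tensor, put
$$
\cW:=\tfrac{s}{3}-2W^+:\Lambda^+\to\Lambda^+ .
$$
The Weitzenb\"ock formula for a self-dual two-form $\xi$ reads
\begin{equation}\label{eq:weitzenbock}
(dd^*+d^*d)\xi=\nabla^*\nabla\xi+\cW\xi
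\end{equation}
(see \cite[Appendix~C]{FU}). On a K\"ahler surface $W^+$ has the eigenvalues
$\frac{s}{6},-\frac{s}{12},-\frac{s}{12}$ (see \cite{DER}). Hence $\cW$ has the
eigenvalues $0,\frac s2,\frac s2$, and $\cW\ge0$ if and only if $s\ge0$. A two-form
$\rho$ is called {\bf $C$-bounded} if
$$
\Abs{\rho}\le C,\qquad u\ge 1/C
$$
at every point of its domain. All forms and all solutions of \eqref{eq:flow} are
smooth.

\section{The Bochner Inequality}\label{sec:bochner}

In this section $g$ is an arbitrary metric and $\rho$ is a closed two-form with
$\rho\wedge\rho>0$ on an open subset of $M$. The form $K$ vanishes nowhere, so we can
write
\begin{equation}\label{eq:polar}
K=\tfrac12r\chi,\qquad r>0,\qquad\Abs{\chi}^2=2 .
\end{equation}
Then $\Theta=r\chi-\frac12r^2\rho$. The map $\eta\mapsto\eta\wedge\chi$ is an isometry
from one-forms to three-forms. The {\bf Lee form} $\beta$ of $\chi$ and the
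automorphism $A$ of $T^*M$ are defined by
$$
d\chi=\beta\wedge\chi,\qquad *^\rho\eta=*(A\eta).
$$
At each point there is a positive orthonormal coframe in which
\begin{equation}\label{eq:normalform}
\rho=\lambda e^{12}+\mu e^{34},\qquad\lambda,\mu>0 .
\end{equation}
In this coframe
\begin{equation}\label{eq:normalform2}
u=\lambda\mu,\qquad\chi=e^{12}+e^{34},\qquad r=\frac1\lambda+\frac1\mu,\qquad
A=\mathrm{diag}\Bigl(\frac\mu\lambda,\frac\mu\lambda,\frac\lambda\mu,
\frac\lambda\mu\Bigr).
\end{equation}
So $A$ is symmetric and positive, and $A^{-1}$ has the same eigenvalues as $A$. If
$\rho$ is $C$-bounded, then $C^{-2}\le\lambda,\mu\le C$. In that case $r$, $1/r$ and
$A$ are bounded in terms of $C$, and $g^\rho$ is uniformly equivalent to $g$.

\begin{theorem}[{\bf Bochner Inequality}]\label{thm:bochner}
Let $L\ge1$ be a constant that bounds the eigenvalues of $A$ at every point, and put
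$N:=4L$. Then
\begin{equation}\label{eq:bochner}
\frac{\Abs{\nabla K}^2+\inner{\cW K}{K}}{r^{N+2}}
\le3L^2\,\frac{\Abs{d\Theta}^2}{r^{N+2}}
+\frac12\,d^*\Bigl(\frac{\beta}{r^{N}}\Bigr).
\end{equation}
\end{theorem}
\begin{proof}
See page~\pageref{proof:bochner}.
\end{proof}

The proof rests on two lemmas. The first expresses $d\Theta$ in terms of $r$ and
$\chi$.

\begin{lemma}[{\bf The Form $d\Theta$}]\label{lem:dTheta}
We have
$$
d\Theta=r\,(\beta-A\,d\log r)\wedge\chi .
$$
\end{lemma}
\begin{proof}
Since $\rho$ is closed,
$$
d\Theta=r\,d\chi-dr\wedge(r\rho-\chi).
$$
By \eqref{eq:normalform} and \eqref{eq:normalform2},
$r\rho-\chi=\frac\lambda\mu e^{12}+\frac\mu\lambda e^{34}$. Hence
$\eta\wedge(r\rho-\chi)=(A\eta)\wedge\chi$ for every one-form $\eta$. Take $\eta=dr$.
\end{proof}

For the second lemma, recall that a positive orthonormal coframe determines the
frame
$$
\chi_1=e^{12}+e^{34},\qquad\chi_2=e^{13}+e^{42},\qquad\chi_3=e^{14}+e^{23}
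$$
of $\Lambda^+$. The rule $\chi_1\times\chi_2=\chi_3$ and its cyclic permutations
define a cross product on $\Lambda^+$. It is independent of the coframe and therefore
parallel. Part~(ii) of the lemma is a version of the well-known relation between the
Lee form and the scalar curvatures of an almost Hermitian structure (see \cite{GAU}
for the Hermitian case). We include the short proof.

\begin{lemma}[{\bf The Lee Form}]\label{lem:lee}
Let $\chi$ be a self-dual two-form with $\Abs{\chi}^2=2$ and Lee form $\beta$.

\smallskip\noindent{\bf (i)}
$*\beta=-d^*\chi\wedge\chi=\sum_je^j\wedge(\chi\times\nabla_j\chi)$.

\smallskip\noindent{\bf (ii)}
$d^*\beta=\frac12\Abs{\nabla\chi}^2+\frac12\inner{\cW\chi}{\chi}-\Abs{\beta}^2$.
\end{lemma}
\begin{proof}
We prove (i). Choose the coframe such that $\chi=\chi_1$. Every one-form $\eta$
satisfies
$$
*(\eta\wedge\chi_1)\wedge\chi_1=*\eta,\quad
*(\eta\wedge\chi_2)\wedge\chi_1=\eta\wedge\chi_3,\quad
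*(\eta\wedge\chi_3)\wedge\chi_1=-\eta\wedge\chi_2 .
$$
For $\eta=e^1$ this is a direct computation. The general case follows because the
group $\mathrm{SU}(2)$ that fixes the $\chi_i$ acts transitively on unit covectors.
The first identity gives $*\beta=(*d\chi)\wedge\chi=-d^*\chi\wedge\chi$. As $\chi$ has
constant length, $\nabla\chi=\alpha_2\otimes\chi_2+\alpha_3\otimes\chi_3$ for two
one-forms $\alpha_2,\alpha_3$. Then
$d\chi=\alpha_2\wedge\chi_2+\alpha_3\wedge\chi_3$, and the other two identities give
$$
(*d\chi)\wedge\chi=\alpha_2\wedge\chi_3-\alpha_3\wedge\chi_2
=\sum_je^j\wedge(\chi\times\nabla_j\chi).
$$

We prove (ii). Since $\chi$ is self-dual, $d^*d\chi=*dd^*\chi$. Since it has constant
length, $\inner{\nabla^*\nabla\chi}{\chi}=\Abs{\nabla\chi}^2$. Hence
\eqref{eq:weitzenbock} implies
$$
2\,dd^*\chi\wedge\chi=\bigl(\Abs{\nabla\chi}^2+\inner{\cW\chi}{\chi}\bigr)\dvol .
$$
Moreover $d^*\chi\wedge d\chi=d\chi\wedge*d\chi=\Abs{\beta}^2\dvol$. By (i),
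$$
(d^*\beta)\,\dvol=-d*\beta=d(d^*\chi\wedge\chi)
=dd^*\chi\wedge\chi-d^*\chi\wedge d\chi ,
$$
and this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bochner}]\label{proof:bochner}
Put $h:=\log r$ and $\zeta:=\beta-A\,dh$. Then $\Abs{d\Theta}=r\Abs{\zeta}$ by
Lemma~\ref{lem:dTheta}. By Lemma~\ref{lem:lee}~(ii),
\begin{equation}\label{eq:weighted}
r^Nd^*(r^{-N}\beta)=\tfrac12\Abs{\nabla\chi}^2+\tfrac12\inner{\cW\chi}{\chi}
-\Abs{\beta}^2+N\inner{dh}{\beta}.
\end{equation}
Abbreviate $q:=\inner{A\,dh}{dh}$. The eigenvalues of $A$ lie in $[1/L,L]$, so
$$
\Abs{dh}^2\le Lq,\qquad\Abs{\beta}^2\le2Lq+2\Abs{\zeta}^2,\qquad
\Abs{\inner{dh}{\zeta}}\le\tfrac14q+L\Abs{\zeta}^2 .
$$
With $N=4L$ this gives
$$
N\inner{dh}{\beta}-\Abs{\beta}^2
\ge(4L-L-2L)\,q-(4L^2+2)\Abs{\zeta}^2\ge\Abs{dh}^2-6L^2\Abs{\zeta}^2 .
$$
Insert this in \eqref{eq:weighted}. By \eqref{eq:polar},
$$
\Abs{dh}^2+\tfrac12\Abs{\nabla\chi}^2+\tfrac12\inner{\cW\chi}{\chi}
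=\frac{2}{r^2}\bigl(\Abs{\nabla K}^2+\inner{\cW K}{K}\bigr),
$$
and \eqref{eq:bochner} follows on dividing by $2r^N$.
\end{proof}

\section{Critical Points}\label{sec:critical}

In this section $(M,g,\om)$ is a closed connected K\"ahler surface with $s\ge0$. Then
$\cW\ge0$. So by \eqref{eq:weitzenbock} the space $\cH^+$ of harmonic self-dual
two-forms coincides with the space of parallel ones. Fix a class $a$ with $a^2>0$.
The self-dual part $a^+\in\cH^+$ of its harmonic representative is nonzero. Define
\begin{equation}\label{eq:Ka}
K_a:=\frac{2\Vol(M)}{a^2}\,a^+,\qquad\theta_a:=\frac{K_a}{\Abs{K_a}^2}.
\end{equation}
Let $J_a$ be the parallel complex structure whose K\"ahler form is a positive multiple
of $\theta_a$.

\begin{theorem}[{\bf Critical Points}]\label{thm:critical}
Let $(M,g,\om)$ be a closed connected K\"ahler surface with nonnegative scalar
curvature, and let $a^2>0$.

\smallskip\noindent{\bf (i)}
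A form $\rho\in\sS_a$ is a critical point of $\sE$ if and only if $\rho^+/u=K_a$. In
this case it is an absolute minimum of $\sE$ on $\sS_a$.

\smallskip\noindent{\bf (ii)}
There is at most one critical point in $\sS_a$. There is one if and only if
$a-[\theta_a]$ is a K\"ahler class for $J_a$.

\smallskip\noindent{\bf (iii)}
For $a=[\om]$ the only critical point of $\sE$ on $\sS_a$ is $\om$.
\end{theorem}
\begin{proof}
See page~\pageref{proof:critical}.
\end{proof}

We first show that the mean value of $K$ with respect to the volume form of $\rho$
depends only on the cohomology class.

\begin{lemma}[{\bf Energy Identity}]\label{lem:energy}
For all $\rho\in\sS_a$ and $\xi\in\cH^+$,
$$
\int_M\inner{K-K_a}{\xi}\,u=0,\qquad
\sE(\rho)=\frac{a^2}{2}\Abs{K_a}^2+\int_M\Abs{K-K_a}^2u .
$$
\end{lemma}
\begin{proof}
We have $\int_Mu=a^2/2$, and inner products of parallel forms are constant. Hence
$$
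\int_M\inner{K}{\xi}\,u=\int_M\rho\wedge\xi=\Vol(M)\inner{a^+}{\xi}
=\int_M\inner{K_a}{\xi}\,u .
$$
The second identity follows from the first with $\xi=K_a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:critical}]\label{proof:critical}
We prove (i). Let $\rho$ be a critical point, so $d\Theta=0$. Since $M$ is compact,
Theorem~\ref{thm:bochner} applies with some constant $L$. Integrating
\eqref{eq:bochner} over $M$ gives
$$
\int_Mr^{-N-2}\bigl(\Abs{\nabla K}^2+\inner{\cW K}{K}\bigr)\le0 .
$$
As $\cW\ge0$, the form $K$ is parallel. Lemma~\ref{lem:energy} with $\xi=K-K_a$ now
shows that $K=K_a$. Conversely, if $K=K_a$, then $\Theta=2K_a-\Abs{K_a}^2\rho$ is
closed, and $\rho$ is an absolute minimum by Lemma~\ref{lem:energy}.

We prove (ii), using Chen's reduction of the $J$-equation on a surface to a
Monge--Amp\`ere equation \cite{CHEN}. Suppose $K=K_a$ and put $\sigma:=\rho-\theta_a$.
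The form $\rho^+=uK_a$ is a multiple of $\theta_a$, so $\sigma$ is of type $(1,1)$ for
$J_a$. Moreover $\rho\wedge\theta_a=u\,\dvol=\frac12\rho\wedge\rho$, and hence
\begin{equation}\label{eq:MA}
\sigma\wedge\sigma=\theta_a\wedge\theta_a .
\end{equation}
Since $\Abs{\theta_a}^2=u^2/\Abs{\rho^+}^2\le u/2$, we also have
$\sigma\wedge\theta_a>0$. Thus $\sigma$ is a K\"ahler form for $J_a$ in the class
$a-[\theta_a]$. By Calabi's uniqueness theorem there is at most one such solution of
\eqref{eq:MA}.

Conversely, suppose that $a-[\theta_a]$ is a K\"ahler class. By \eqref{eq:Ka} we have
$a\cdot[\theta_a]=a^2/2$, so $(a-[\theta_a])^2=[\theta_a]^2$. By Yau's theorem
\cite{YAU} the class contains a K\"ahler form $\sigma$ satisfying \eqref{eq:MA}. Then
$\rho:=\sigma+\theta_a$ belongs to $\sS_a$, its self-dual part is a multiple of
$\theta_a$, and $\rho\wedge\theta_a=\frac12\rho\wedge\rho$. This says that
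$\rho^+=uK_a$.

Part (iii) follows from (ii), because $\om$ is a critical point.
\end{proof}

\begin{remark}\rm
Let $M$ be hyperK\"ahler. The components of $2K$ in the parallel frame of $\Lambda^+$,
pulled back under a diffeomorphism, are Donaldson's three moment maps
\cite[Section~2]{KROMSAL}. So Theorem~\ref{thm:critical} says that the norm square of
the hyperK\"ahler moment map is critical only where the moment map is constant. On a
flat four-torus every class with $a^2>0$ contains a translation invariant symplectic
form. This form is critical, and hence it is the only critical point in its class.
\end{remark}

\section{Regularity}\label{sec:regularity}

In this section $(M,g)$ is again arbitrary. We show that a bounded solution is
controlled in every $C^k$ norm as soon as it is close to a given smooth form in $L^2$.

\begin{theorem}[{\bf Bounded Solutions}]\label{thm:regularity}
Let $\om$ be a $C$-bounded symplectic form on $M$. There are positive constants
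$\delta,c_0,c_1,c_2,\dots$, depending only on $M,g,\om,C$, with the following
property. If $\rho$ is a $C$-bounded solution of \eqref{eq:flow} on
$M\times[t_0-3,t_0]$ and
$$
\int_{t_0-3}^{t_0}\norm{\rho(t)-\om}_{L^2}^2\,dt\le\delta ,
$$
then $\norm{\rho(t_0)}_{C^k}\le c_k$ for all $k$.
\end{theorem}
\begin{proof}
See page~\pageref{proof:regularity}.
\end{proof}

We use the blow-up method for parabolic systems \cite{GG}, which requires a
Caccioppoli inequality. For \eqref{eq:flow} this is not automatic, since the equation
is parabolic only on closed forms and we have no continuity bound for its
coefficients. It will be supplied by Theorem~\ref{thm:bochner}.

In the rest of the section $c$ denotes a constant that depends only on $M,g,C$ and
may change from line to line. For $z=(x_0,t_0)$ and a small radius $\ell>0$ put
$$
P_\ell(z):=B_\ell(x_0)\times(t_0-\ell^2,t_0],\qquad
\Phi(z,\ell):=\frac{1}{\ell^4}\int_{P_\ell(z)}\Abs{\nabla\rho}^2+\ell .
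$$
On $B_\ell(x_0)$ we use positively oriented normal coordinates, and we write $\p\rho$
for the spatial derivatives of the coefficients of $\rho$. Thus
$\Abs{\nabla\rho-\p\rho}\le c$ for $C$-bounded forms.

\begin{lemma}[{\bf The Equation in Coordinates}]\label{lem:coordinates}
A solution of \eqref{eq:flow} satisfies
\begin{align}
\p_t\rho&=d\Bigl(\sum_jB^j(x,\rho)\p_j\rho+b(x,\rho)\Bigr),\label{eq:divergence}\\
\p_t\rho&=\sum_{j,k}a^{jk}(x,\rho)\p_j\p_k\rho+f(x,\rho,\p\rho).\label{eq:diagonal}
\end{align}
Here $(a^{jk})$ is the inverse of the matrix of $u\,g^\rho$. All coefficients are
smooth on the set $u>0$, and $f$ is a polynomial of degree at most two in $\p\rho$.
If $x$ and $\rho$ are frozen in the coefficients, then every closed two-form $v$
satisfies
\begin{equation}\label{eq:frozen}
d\sum_jB^j\p_jv=\sum_{j,k}a^{jk}\p_j\p_kv .
\end{equation}
\end{lemma}
\begin{proof}
By \cite[Proposition~3.3]{KROMSAL} the derivative of the pointwise map
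$\rho\mapsto\Theta$ is
$$
\rhohat\mapsto\frac{\rhohat+*^\rho\rhohat}{u}-\Abs{K}^2\rhohat .
$$
Since $\sum_jdx^j\wedge\nabla_j\rho=d\rho=0$, it follows that
$d\Theta=u^{-1}\sum_jdx^j\wedge*^\rho\nabla_j\rho$. This gives \eqref{eq:divergence}
with $B^jv:=u^{-1}*^\rho(dx^j\wedge*^\rho v)$, where $b$ collects the Christoffel
symbols. With frozen coefficients the left hand side of \eqref{eq:frozen} is
$-u^{-1}dd^*v$ for the constant metric $g^\rho$. For closed $v$ this equals
$-u^{-1}(dd^*+d^*d)v$, which is the right hand side. Expanding \eqref{eq:divergence}
and applying \eqref{eq:frozen} at each point to $v=\rho$ gives \eqref{eq:diagonal}.
\end{proof}

\begin{lemma}[{\bf Caccioppoli Inequality}]\label{lem:caccioppoli}
There is an $\ell_0>0$ such that the following holds for $\ell\le\ell_0$. Let $\rho$
be a $C$-bounded solution on $P_{2\ell}(z)$. Let $\rho_0$ be a two-form with constant
coefficients whose value at $x_0$ is $2C$-bounded. Then
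$$
\Phi(z,\ell)\le c\Bigl(\frac{1}{\ell^6}\int_{P_{2\ell}(z)}\Abs{\rho-\rho_0}^2
+\ell\Bigr).
$$
\end{lemma}
\begin{proof}
For small $\ell_0$ the form $\rho_0$ is $3C$-bounded on $B_{2\ell}(x_0)$. We mark the
quantities associated to it with the index $0$. Their covariant derivatives are
bounded by $c$. The pointwise maps that assign $K$, $r$ and $\chi$ to a two-form are
smooth near the compact set of $3C$-bounded forms, and so they are Lipschitz on this
set. Choose a cutoff function $\psi$ that equals one on $P_\ell(z)$, vanishes near the
bottom and the side of $P_{2\ell}(z)$, and satisfies $0\le\psi\le1$ and
$\Abs{d\psi}^2+\Abs{\p_t\psi}\le c\ell^{-2}$. Put
$$
X:=\frac1{\ell^2}\int_{P_{2\ell}(z)}\Abs{\rho-\rho_0}^2+\ell^5 .
$$
We must show that $\iint\psi^2\Abs{\nabla\rho}^2\le cX$. The proof has three steps.

\smallskip\noindent\emph{Step 1.} $\iint\psi^2\Abs{d\Theta}^2\le cX$.

Consider the function and the two-form
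\begin{align*}
F&:=\Abs{K-K_0}^2u=\Abs{K}^2u-2\inner{K_0}{\rho}+\Abs{K_0}^2u,\\
\Theta'&:=\Theta-2K_0+\Abs{K_0}^2\rho=2(K-K_0)-\bigl(\Abs{K}^2-\Abs{K_0}^2\bigr)\rho .
\end{align*}
Then $\p_tF\,\dvol=\Theta'\wedge\p_t\rho$ and
$$
0\le F\le c\Abs{\rho-\rho_0}^2,\qquad\Abs{\Theta'}\le c\Abs{\rho-\rho_0},\qquad
\Abs{d\Theta'-d\Theta}\le c .
$$
The last inequality uses $d\rho=0$. By \eqref{eq:flow} and Stokes' theorem,
$$
\frac{d}{dt}\int\psi^2F=\int2\psi\,\p_t\psi\,F
-\int\bigl(\psi^2d\Theta'+2\psi\,d\psi\wedge\Theta'\bigr)\wedge*^\rho d\Theta .
$$
Since $g^\rho$ is uniformly equivalent to $g$, Young's inequality gives
$$
\frac{d}{dt}\int\psi^2F+\frac1c\int\psi^2\Abs{d\Theta}^2
\le\frac{c}{\ell^2}\int_{B_{2\ell}}\Abs{\rho-\rho_0}^2+c\ell^4 .
$$
Integration in time proves Step~1.

\smallskip\noindent\emph{Step 2.} $\iint\psi^2\Abs{\nabla K}^2\le cX$.

We apply Theorem~\ref{thm:bochner} with $L=C^3$. Put $\xi:=r^{-N}\chi$ and
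$\xi_0:=r_0^{-N}\chi_0$, where $\chi_0$ is the direction of $K_0$. By
Lemma~\ref{lem:lee}~(i),
$$
\Psi:=r^{-N}*\beta-d(\xi_0\times\chi)
=\sum_je^j\wedge\bigl((\xi-\xi_0)\times\nabla_j\chi-\nabla_j\xi_0\times\chi\bigr).
$$
Since $\Abs{\nabla\chi}\le c\Abs{\nabla K}$, we have
$\Abs{\Psi}\le c(\Abs{\rho-\rho_0}\Abs{\nabla K}+1)$. The exact term does not
contribute when we integrate by parts, so
$$
\int\psi^2d^*(r^{-N}\beta)\,\dvol=\int d(\psi^2)\wedge\Psi
\le\frac c\ell\int\psi\Abs{\rho-\rho_0}\Abs{\nabla K}+c\ell^3 .
$$
Multiply \eqref{eq:bochner} by $\psi^2$ and integrate. As $r$, $1/r$ and
$\inner{\cW K}{K}$ are bounded, Young's inequality gives
$$
\int\psi^2\Abs{\nabla K}^2\le c\int\psi^2\Abs{d\Theta}^2
+\frac{c}{\ell^2}\int_{B_{2\ell}}\Abs{\rho-\rho_0}^2+c\ell^3 .
$$
Now integrate in time and use Step~1.

\smallskip\noindent\emph{Step 3.} $\iint\psi^2\Abs{\nabla\rho}^2\le cX$.

Here we use that the level sets of $\rho\mapsto K$ have negative tangent spaces in the
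sense of \cite{DON2} (see \cite[Section~2]{KROM}). The map
$$
R^\rho\rhohat:=\rhohat-\frac{\rho\wedge\rhohat}{u\,\dvol}\,\rho
$$
is an involution that preserves the exterior product. The derivative of the pointwise
map $\rho\mapsto K$ is $DK\rhohat=u^{-1}(R^\rho\rhohat)^+$. Hence
$$
\frac1c\Abs{\rhohat}^2\dvol\le\Abs{R^\rho\rhohat}^2\dvol
=2u^2\Abs{DK\rhohat}^2\dvol-\rhohat\wedge\rhohat .
$$
We apply this to $\rhohat=\p_j\rho$. Since $\nabla_jK=DK\nabla_j\rho$, we have
$\Abs{DK\p_j\rho}\le c(\Abs{\nabla K}+1)$. By Cartan's formula
$\p_j\rho=d\iota(\p_j)(\rho-\rho_0)$, and therefore
$$
\Abs{\int\psi^2\,\p_j\rho\wedge\p_j\rho}
=\Abs{\int d(\psi^2)\wedge\p_j\rho\wedge\iota(\p_j)(\rho-\rho_0)}
\le\frac c\ell\int\psi\Abs{\p_j\rho}\Abs{\rho-\rho_0}.
$$
It follows that
$$
\int\psi^2\Abs{\nabla\rho}^2\le c\int\psi^2\Abs{\nabla K}^2
+\frac{c}{\ell^2}\int_{B_{2\ell}}\Abs{\rho-\rho_0}^2+c\ell^4 .
$$
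Integrate in time and use Step~2. This proves the lemma.
\end{proof}

Let $m(z,\ell)$ be the constant two-form obtained by averaging the coefficients of
$\rho$ over $P_\ell(z)$. By \eqref{eq:divergence} and Lemma~\ref{lem:poincare},
rescaled to $P_\ell(z)$, every $C$-bounded solution satisfies
\begin{equation}\label{eq:oscillation}
\frac1{\ell^6}\int_{P_\ell(z)}\Abs{\rho-m(z,\ell)}^2\le c\,\Phi(z,\ell).
\end{equation}

\begin{lemma}[{\bf Decay}]\label{lem:decay}
There are constants $0<\tau<\frac14$ and $\eps>0$, depending only on $M,g,C$, such
that every $C$-bounded solution on $P_\ell(z)$ with $\Phi(z,\ell)\le\eps$ satisfies
$\Phi(z,\tau\ell)\le\frac12\Phi(z,\ell)$.
\end{lemma}
\begin{proof}
Let $0<\tau<\frac14$. Let $\rho_n$ be $C$-bounded solutions on $P_{\ell_n}(z_n)$ such
that $\delta_n^2:=\Phi(z_n,\ell_n)\to0$, where $\Phi$ refers to $\rho_n$. We show that
a subsequence satisfies
\begin{equation}\label{eq:limsup}
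\limsup_{n\to\infty}\frac{\Phi(z_n,\tau\ell_n)}{\delta_n^2}\le c\tau ,
\end{equation}
with $c$ independent of $\tau$ and of the sequence. The lemma then follows by
contradiction, for any $\tau$ with $c\tau<\frac12$.

Note that $\ell_n\le\delta_n^2$. Write $z_n=(x_n,t_n)$ and $m_n:=m(z_n,\ell_n)$. In
normal coordinates about $x_n$ define
$$
v_n(y,t):=\frac{\rho_n(\ell_ny,t_n+\ell_n^2t)-m_n}{\delta_n}
$$
on the unit cylinder $P_1\subset\R^4\times\R$. The forms $v_n$ are closed, they have
mean value zero, and $\norm{\p v_n}_{L^2(P_1)}\le c$. By \eqref{eq:divergence},
$$
\p_tv_n=d\Bigl(\sum_jB_n^j\p_jv_n+b_n\Bigr),\qquad\Abs{B^j_n}\le c,\qquad
\Abs{b_n}\le c\,\ell_n/\delta_n\to0 .
$$
By Lemma~\ref{lem:poincare} we may pass to a subsequence such that $v_n\to v$ strongly
in $L^2(P_1)$ and almost everywhere, $\p v_n\to\p v$ weakly in $L^2(P_1)$, and
$m_n\to m$. Moreover $\norm{v}_{L^2(P_1)}\le c$. The rescaled forms $m_n+\delta_nv_n$
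converge to $m$ almost everywhere. So $m$ is $C$-bounded for the Euclidean metric, and
$B^j_n$ converges boundedly almost everywhere to the constant coefficient determined by
$m$. By \eqref{eq:frozen} the closed form $v$ is a weak solution of
$$
\p_tv=\sum_{j,k}a^{jk}\p_j\p_kv ,
$$
with constant coefficients whose ellipticity depends only on $C$. The interior
estimates for the heat equation give $\Abs{v-v(0,0)}\le c\tau$ on $P_{2\tau}$.

For large $n$ the form $m_n+\delta_nv(0,0)$ is $2C$-bounded. Take it as $\rho_0$ in
Lemma~\ref{lem:caccioppoli}, with radius $\tau\ell_n$. This yields
$$
\frac{\Phi(z_n,\tau\ell_n)}{\delta_n^2}
\le\frac{c}{\tau^6}\int_{P_{2\tau}}\Abs{v_n-v(0,0)}^2+c\tau\frac{\ell_n}{\delta_n^2}.
$$
The upper limit of the right hand side is at most $c\tau^2+c\tau$. This proves
\eqref{eq:limsup} and the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regularity}]\label{proof:regularity}
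We now allow $c$ to depend on $\om$ as well. Let $z=(x,t)$ with $t_0-2\le t\le t_0$,
and let $\ell\le\min\{\ell_0,\frac12\}$. Apply Lemma~\ref{lem:caccioppoli} with the
constant form $\rho_0=\om(x)$. Since $\Abs{\om-\rho_0}\le c\ell$ on $B_{2\ell}(x)$, we
obtain
$$
\Phi(z,\ell)\le c\,(\ell^{-6}\delta+\ell).
$$
Choose first $\ell$ and then $\delta$ so small that the right hand side is at most
$\eps$. By Lemma~\ref{lem:decay} we then have $\Phi(z,\tau^n\ell)\le2^{-n}\eps$ for all
$n\ge0$. Hence $\Phi(z,\ell')\le c(\ell')^{2\gamma}$ for all $\ell'\le\ell$, where
$0<\gamma<\frac12$ is defined by $\tau^{2\gamma}=\frac12$. By \eqref{eq:oscillation}
and Campanato's criterion, $\rho$ is bounded on $M\times[t_0-2,t_0]$ in the parabolic
H\"older norm with exponent $\gamma$, by a constant that depends only on $M,g,\om,C$.
The theorem now follows from Lemma~\ref{lem:bootstrap}.
\end{proof}

\section{Convergence}\label{sec:convergence}

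In this section $(M,g,\om)$ is a closed connected K\"ahler surface with $s\ge0$, and
$a=[\om]$. By \cite[Sections~4 and~5]{KROM} every initial condition in $\sS_a$
determines a unique smooth solution of \eqref{eq:flow} on a maximal time interval.

\begin{theorem}[{\bf Convergence}]\label{thm:convergence}
For every $C$ there is a $T>0$, depending only on $M,g,C$, with the following property.
Every $C$-bounded solution $\rho:[0,T]\to\sS_a$ of the Donaldson flow extends to a
solution on $[0,\infty)$, and
$$
\norm{\rho(t)-\om}_{C^k}\le c_ke^{-\nu t}\qquad\text{for all }t\ge T,\ k\ge0 .
$$
The positive constants $\nu$ and $c_k$ depend only on $M,g,C$.
\end{theorem}
\begin{proof}
See page~\pageref{proof:convergence}.
\end{proof}

The main input is the following quantitative version of
Theorem~\ref{thm:critical}~(iii).

\begin{lemma}[{\bf Gradient Inequality}]\label{lem:gradient}
For every $C$ there is a $c>0$ such that every $C$-bounded $\rho\in\sS_a$ satisfies
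$$
\frac1c\norm{\rho-\om}_{L^2}^2\le\sE(\rho)-\sE(\om)\le c\int_Md\Theta\wedge*^\rho
d\Theta .
$$
\end{lemma}
\begin{proof}
Since $\rho-\om$ is exact, its self-dual and anti-self-dual parts have the same $L^2$
norm. So $\norm{\rho-\om}_{L^2}^2=2\norm{\rho^-}_{L^2}^2$, and the first inequality
follows from \eqref{eq:energy}.

For the second, note that $K_a=\om$. Let $\xi$ be the $L^2$ orthogonal projection of
$K$ onto $\cH^+$. This space is the kernel of $\nabla^*\nabla$ on self-dual two-forms,
so $\norm{K-\xi}_{L^2}\le c\norm{\nabla K}_{L^2}$. By Lemma~\ref{lem:energy},
$$
\sE(\rho)-\sE(\om)=\int_M\Abs{K-\om}^2u\le\int_M\Abs{K-\xi}^2u
\le c\int_M\Abs{\nabla K}^2 .
$$
Now integrate \eqref{eq:bochner} with $L=C^3$. Since $\cW\ge0$ and $r$, $1/r$ are
bounded, we get $\int_M\Abs{\nabla K}^2\le c\int_M\Abs{d\Theta}^2$. The lemma follows
because $g^\rho$ is uniformly equivalent to $g$.
\end{proof}

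\begin{proof}[Proof of Theorem~\ref{thm:convergence}]\label{proof:convergence}
We may assume that $C\ge2$. Let $\rho$ be a maximal solution with a $C$-bounded initial
condition. Let $T_1$ be the supremum of the times up to which it exists and is
$2C$-bounded. The initial energy is bounded in terms of $C$. So by
\eqref{eq:dissipation} and Lemma~\ref{lem:gradient} there are constants $c,\nu>0$ such
that
$$
\norm{\rho(t)-\om}_{L^2}\le ce^{-2\nu t},\qquad0\le t<T_1 .
$$
Hence there is a $T_0\ge3$, depending only on $M,g,C$, such that
Theorem~\ref{thm:regularity}, with $2C$ in place of $C$, applies at every time
$t_0\in[T_0,T_1)$. It bounds all derivatives of $\rho(t_0)$. By Sobolev embedding and
interpolation,
\begin{equation}\label{eq:exponential}
\norm{\rho(t)-\om}_{C^k}
\le c_k\norm{\rho(t)-\om}_{L^2}^{1/2}\norm{\rho(t)-\om}_{W^{2k+6,2}}^{1/2}
\le c_k'e^{-\nu t}
\end{equation}
for $T_0\le t<T_1$. Choose $T>T_0$ so large that every two-form at $C^0$ distance at
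most $c_0'e^{-\nu T}$ from $\om$ is $2$-bounded.

Now suppose that $\rho$ exists and is $C$-bounded on $[0,T]$. Then $T_1>T$. Assume that
$T_1<\infty$. By \eqref{eq:exponential} and \eqref{eq:flow}, the forms $\rho(t)$
converge smoothly to a $2$-bounded symplectic form as $t\to T_1$. By short time
existence the solution continues beyond $T_1$ and remains $2C$-bounded for a while.
This contradicts the definition of $T_1$. So $T_1=\infty$, and \eqref{eq:exponential}
proves the theorem.
\end{proof}

Since the flow is autonomous, the theorem applies to every time interval of length $T$.

\begin{corollary}[{\bf Alternative}]\label{cor:alternative}
Let $\rho$ be a maximal solution in $\sS_a$. Then either $\rho$ exists for all time and
converges exponentially to $\om$, or else, for every $C$, each closed subinterval of
length $T(C)$ of its interval of existence contains a time at which $\rho$ is not
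$C$-bounded. In particular, a solution on $[0,\infty)$ converges to $\om$ if and only if
$\sup_{M\times[0,\infty)}(\Abs{\rho}+1/u)<\infty$.
\end{corollary}

\begin{remark}\rm
On a flat four-torus $\sS_a$ has infinitely many components \cite[Theorem~A]{LZ}. By
Theorem~\ref{thm:critical}, only the component of $\om$ contains a critical point. In
all the others the infimum of $\sE$ is not attained, and by
Corollary~\ref{cor:alternative} every solution either ceases to exist in finite time or
has $\Abs{\rho}+1/u$ unbounded.
\end{remark}

\section{A Higher Critical Point}\label{sec:example}

The definition of the flow makes sense for every metric compatible with $\om$. In this
generality Theorems~\ref{thm:critical} and~\ref{thm:convergence} are false, even on the
four-torus.

\begin{theorem}[{\bf Almost K\"ahler Metrics}]\label{thm:example}
Let $M=(\R/2\pi\Z)^4$ and $\om=dx^{12}+dx^{34}$. There is a metric compatible with $\om$
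for which $\sE$ has a critical point $\rho\ne\om$ in the component of $\om$ in
$\sS_{[\om]}$.
\end{theorem}
\begin{proof}
See page~\pageref{proof:example}.
\end{proof}

We first construct $\rho$ together with a closed form $\tau$ that will be a multiple of
$\Theta$, and choose the metric afterwards. For two-forms write
$\alpha\cdot\alpha':=(\alpha\wedge\alpha')/dx^{1234}$. This pairing has signature
$(3,3)$. Define the functions $p,k$ and the constant $\eps$ by
$$
p:=2-8\cos x^1,\qquad k:=\tfrac{8}{17}(2+\cos x^1),\qquad\eps:=\tfrac1{272}.
$$
The mean values of $p$, $kp$ and $k(k+\eps)$ are $2$, $0$ and $1$, respectively.

\begin{lemma}[{\bf A Pair of Closed Forms}]\label{lem:pair}
There are closed two-forms $\rho$ and $\tau$ on $M$ such that $\rho$ lies in the
component of $\om$ in $\sS_{[\om]}$ and
$$
\rho\cdot\rho=2,\quad\rho\cdot\tau=0,\quad\tau\cdot\tau=-2k(k+\eps),\quad
\om\cdot\rho=p,\quad\om\cdot\tau=-kp .
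$$
\end{lemma}
\begin{proof}
For a complex valued periodic function $f$ of $x^1$ put
$$
\lambda_f:=\mathrm{Re}\bigl(f\,e^{ix^2}(dx^3+i\,dx^4)\bigr).
$$
Then $d\lambda_f=dx^1\wedge\lambda_{f'}+dx^2\wedge\lambda_{if}$ and
$\lambda_f\wedge\lambda_h=\mathrm{Im}(f\bar h)\,dx^{34}$. Hence
$$
d\lambda_f\cdot d\lambda_h=\mathrm{Re}(f\bar h)',\qquad
d\lambda_f\cdot dx^{12}=d\lambda_f\cdot dx^{34}=0 .
$$
The closed forms
$$
\rho:=(p-1)\,dx^{12}+dx^{34}+d\lambda_f,\qquad
\tau:=-(1+kp)\,dx^{12}+dx^{34}+d\lambda_h
$$
satisfy the last two of the five equations. The first three are equivalent to
$$
(\Abs{f}^2)'=4-2p,\quad\mathrm{Re}(f\bar h)'=2-p+kp,\quad
(\Abs{h}^2)'=2+2kp-2k(k+\eps).
$$
The three right hand sides have mean value zero, so they have periodic primitives $F$,
$G$, $H$. After adding large constants to $F$ and $H$ we have $F>0$ and $FH>G^2$. Then
$$
f:=\sqrt F,\qquad h:=\frac{G+i\sqrt{FH-G^2}}{\sqrt F}
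$$
solve the equations. Finally, for $0\le t\le1$ the closed forms
$$
\rho_t:=\bigl(1+t^2(p-2)\bigr)dx^{12}+dx^{34}+t\,d\lambda_f
$$
are cohomologous to $\om$ and satisfy $\rho_t\cdot\rho_t=2$. They join $\om$ to $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]\label{proof:example}
Put $\xi_+:=\tau+(k+\eps)\rho$ and $\xi_-:=\tau+k\rho$. By Lemma~\ref{lem:pair},
\begin{gather*}
\xi_+\cdot\xi_+=2\eps(k+\eps),\qquad\xi_-\cdot\xi_-=-2\eps k,\qquad
\xi_+\cdot\xi_-=0,\\
\om\cdot\om=2,\qquad\om\cdot\xi_+=\eps p,\qquad\om\cdot\xi_-=0 .
\end{gather*}
The Gram determinant of $\om$ and $\xi_+$ is $\eps(4k+4\eps-\eps p^2)$. It is positive,
because $\eps p^2<1<4k$. So $\om$ and $\xi_+$ span a positive subbundle of rank two in
$\Lambda^2$, which is orthogonal to the negative form $\xi_-$. The orthogonal complement
of $\om,\xi_+,\xi_-$ has signature $(1,2)$, and we choose a positive line subbundle in
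it. Together with $\om$ and $\xi_+$ this line spans a positive subbundle $\Lambda^+$ of
rank three.

There is a unique metric $g$ with volume form $dx^{1234}$ whose bundle of self-dual
forms is $\Lambda^+$ (see \cite[Appendix~A]{KROMSAL}). It is compatible with $\om$, since
$\om$ is self-dual and $\Abs{\om}^2=2$. The form $\xi_+$ is self-dual, the form $\xi_-$
is anti-self-dual, and $\rho=(\xi_+-\xi_-)/\eps$. Hence
$$
u=1,\qquad K=\frac{\xi_+}{\eps},\qquad\Abs{K}^2=\frac{2(k+\eps)}{\eps},\qquad
\Theta=2K-\Abs{K}^2\rho=\frac{2\tau}{\eps}.
$$
So $\Theta$ is closed and $\rho$ is a critical point. It differs from $\om$ because
$\rho^-=-\xi_-/\eps\ne0$.
\end{proof}

\appendix
\section{Parabolic Estimates}\label{app:parabolic}

The two lemmas in this appendix are standard. We state them in the form used in
section~\ref{sec:regularity}.

\begin{lemma}[{\bf Poincar\'e Inequality}]\label{lem:poincare}
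Let $v$ be a smooth vector valued function on $P_1=B_1\times(-1,0]$ with mean value
zero, and suppose that $\p_tv=\sum_j\p_jF_j$. Then
$$
\norm{v}_{L^2(P_1)}\le c\bigl(\norm{\p v}_{L^2(P_1)}+\norm{F}_{L^2(P_1)}\bigr).
$$
A sequence of such functions for which the right hand side is bounded has a subsequence
that converges in $L^2(P_1)$.
\end{lemma}
\begin{proof}
Fix $\phi\in C_0^\infty(B_1)$ with integral one and put
$\bar v(t):=\int\phi\,v(\cdot,t)$. The Poincar\'e inequality on $B_1$ gives
$\norm{v-\bar v}_{L^2(P_1)}\le c\norm{\p v}_{L^2(P_1)}$. The equation gives
$\Abs{\bar v(t)-\bar v(t')}\le c\norm{F}_{L^2(P_1)}$ for all $t,t'$. So $v$ is within the
asserted distance of a constant, and hence also of its mean value. A sequence as in the
lemma is bounded in $L^2((-1,0),W^{1,2}(B_1))$, and its time derivatives are bounded in
$L^2((-1,0),W^{-1,2}(B_1))$. It is precompact in $L^2(P_1)$ by the Aubin--Lions lemma
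\cite{SIM}.
\end{proof}

\begin{lemma}[{\bf Higher Derivatives}]\label{lem:bootstrap}
Consider a family of $C$-bounded solutions of \eqref{eq:flow} on $M\times[-2,0]$ that is
bounded in a parabolic H\"older norm. Then the forms $\rho(0)$ are bounded in $C^k$ for
every $k$.
\end{lemma}
\begin{proof}
We claim that $(t+2)^{1/2}\Abs{\nabla\rho}$ is uniformly bounded. If not, there are
solutions $\rho_n$ for which the maximum of this function tends to infinity. Let it be
attained at $(x_n,t_n)$ and put $L_n:=\Abs{\nabla\rho_n(x_n,t_n)}$. Then
$(t_n+2)L_n^2\to\infty$. In normal coordinates about $x_n$ consider
$$
w_n(y,t):=\rho_n(y/L_n,t_n+t/L_n^2)-\rho_n(0,t_n),\qquad(y,t)\in P_1 .
$$
For large $n$ we have $\Abs{\p w_n}\le2$ and $\Abs{\p w_n(0,0)}=1$, and $w_n\to0$
uniformly by the H\"older bound. By \eqref{eq:diagonal} each component of $w_n$ solves a
scalar uniformly parabolic equation with equicontinuous coefficients and bounded right
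hand side. The interior $L^p$ estimates \cite[Chapter~IV]{LSU}, with $p>6$, show that
the $\p w_n$ are equicontinuous on $P_{1/2}$. Hence $\p w_n(0,0)\to0$, a contradiction.

Thus the term $f$ in \eqref{eq:diagonal} is bounded on $M\times[-1,0]$. The $L^p$
estimates give a H\"older bound for $\p\rho$ on a shorter time interval. The Schauder
estimates \cite[Chapter~IV]{LSU}, applied repeatedly to \eqref{eq:diagonal}, then bound
all derivatives at $t=0$.
\end{proof}

\end{document}
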